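\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{question}{Question}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{point}[equation]{}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\arch}{\mathrm{arch}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
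\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}

\title{Homotopy Rigidity of Hybrid Analytifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemanissier and Stevenson proved that the hybrid affine line over an uncountable non-real subfield of $\C$ is not contractible. We prove that, over any uncountable subfield of $\C$, a normal variety of dimension at least two is determined as a scheme by the homotopy type of its hybrid analytification. Over $\R$ and $\C$ we obtain a complete classification: two normal varieties of positive dimension have homotopy equivalent hybrid analytifications if and only if they are both curves or they are isomorphic as $\R$-schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a subfield of $\C$, regarded as a Banach ring for the maximum of the usual absolute value $|\cdot|_\infty$ and the trivial one. A variety $X$ over $k$ has a hybrid analytification
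\[
\lambda\colon X^{\hyb}\to[0,1],
\]
whose fibre over $0$ is the trivially valued Berkovich space $X^{\triv}$. The other fibres are copies of $X(\C)$, taken modulo conjugation if $k\subseteq\R$. Berkovich \cite{Ber} introduced these spaces in order to compare the cohomology of the two kinds of fibres. They are now a standard tool in the study of degenerations \cite{BJ}, and their foundations are developed in \cite{LP}.

Their homotopy type was studied by Lemanissier and Stevenson \cite[Theorems A and B]{LS}. They proved that $X^{\hyb}$ is contractible if $k$ is countable and $X$ is the affine line or a smooth projective curve, and that $\A^{1,\hyb}_k$ is not contractible if $k$ is uncountable and not contained in $\R$. The second result applies to $k=\C$, and it raises the following question.

\begin{question}
If $k$ is uncountable, what does the homotopy type of $X^{\hyb}$ remember about $X$?
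\end{question}

The fibres suggest that it should remember little: $X^{\triv}$ is contractible for every smooth projective $X$, and $X(\C)$ is topologically constant in smooth proper families. Our first main result says that it remembers the whole scheme, including the ground field. We view $X$ as a subset of $X^{\triv}$ by putting the trivial absolute value on each residue field. Varieties are separated and geometrically integral, but need not be proper or quasi-projective.

\begin{thmx}\label{A}
Let $X$ and $Y$ be normal varieties over uncountable subfields $k$ and $l$ of $\C$, with $\dim X\geq2$. For every homotopy equivalence $\Phi\colon X^{\hyb}\to Y^{\hyb}$, there is a unique isomorphism of schemes $X\to Y$ that agrees with $\Phi$ at all non-closed points of $X$. It is semilinear with respect to a field isomorphism $k\simeq l$.
\end{thmx}

For instance, the hybrid analytifications of $\A^2$, $\A^3$, $\PP^2$ and $\A^2\setminus\{0\}$ have four different homotopy types. Normality cannot be omitted: the product of a complex cuspidal cubic with a line has the same hybrid space as its normalization.

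When the ground field is complete, we can identify the field isomorphism and also treat curves. This gives the second main result.

\begin{thmx}\label{B}
Let $X$ and $Y$ be normal varieties of positive dimension, each defined over $\R$ or over $\C$. Then $X^{\hyb}$ and $Y^{\hyb}$ are homotopy equivalent if and only if
\begin{enumerate}
\item $X$ and $Y$ are both curves, or
\item $X$ and $Y$ are isomorphic as $\R$-schemes.
\end{enumerate}
\end{thmx}

For complex varieties, (ii) means that $Y$ is isomorphic to $X$ or to its complex conjugate. Thus the hybrid space of a complex elliptic curve $E$ is homotopy equivalent to that of $\A^1$, while the homotopy type of $(E\times\A^1)^{\hyb}$ determines $j(E)$ up to conjugation. For incomplete fields we do not classify curves, and we do not determine which field isomorphisms occur in Theorem~\ref{A}.

The source of the rigidity is the third main result.

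\begin{thmx}\label{C}
Let $X$ be a variety over an uncountable subfield of $\C$. Every self-map of $X^{\hyb}$ that is homotopic to the identity fixes all non-closed points of $X$.
\end{thmx}

For $X=\A^1$, this recovers the non-contractibility theorem of \cite{LS} and removes the hypothesis $k\not\subseteq\R$. Their contractibility theorem shows that uncountability is needed.

The proofs start from the idea behind \cite[\S3.4]{LS}: a suitable $2$-sphere links a branch of $\A^{1,\triv}$, whereas a continuous image of the Archimedean fibres meets only countably many branches. We construct such spheres at every divisorial point of $X^{\triv}$, and deduce that a homotopy of the identity can only rescale most valuations. Here we descend to countable subfields, a technique used for Berkovich spaces by Poineau \cite{Poi}. Points that no homotopy can move are also a familiar tool in the study of wild continua \cite{Eda,BM}.

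It follows that a homotopy equivalence induces a Zariski homeomorphism outside a small set of closed points. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} showed that the Zariski topology determines a normal proper variety of dimension at least two over an uncountable algebraically closed field of characteristic zero, and Castle and O'Gorman \cite{CO} treat quasi-projective varieties. We must allow for the exceptional set and for non-closed fields, so we prove the version we need directly, using a theorem of Bogomolov, Pirutka and Silberstein \cite{BPS}. The assertion on curves is proved by cutting and pasting.

\subsection{Organization}
Notation is fixed in \S2. Homotopies of the identity are studied in \S3, which ends with the proof of Theorem~\ref{C}. The reconstruction theorem occupies \S4, which is purely algebraic. Theorems~\ref{A} and~\ref{B} are proved in \S5 and \S6.

\section{Preliminaries}

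\subsection{Centres and Rays}

\begin{point}
From now on, $k$ and $l$ are uncountable subfields of $\C$, and $X$ is a variety over $k$. A \emph{curve in $X$} is an integral closed subscheme of dimension one. A function on an integral $k$-scheme is \emph{nonconstant} if it is transcendental over $k$. ``Almost all'' means all but finitely many.

A set of closed points of $X$ is \emph{thin} if it meets every curve in $X$ in a countable set. Countable unions of thin sets are thin. As $k$ is uncountable, the closed points of an integral $k$-scheme of finite type are not covered by countably many proper closed subsets. In particular, the closed points of a locally closed subset of positive dimension do not form a thin set.
\end{point}

\begin{point}
A point $x\in X^{\hyb}$ consists of a point $\ker x\in X$ and an absolute value on its residue field extending $|\cdot|_\infty^{\lambda(x)}$. For an affine open $U$, the subset $U^{\hyb}$ is open and has the weakest topology making all $|g|$, $g\in\OO(U)$, continuous. The space $X^{\hyb}$ is locally compact and Hausdorff, and it is compact if $X$ is proper. The points of $X^{\arch}=\{\lambda>0\}$ are the $\ev(z,\rho)\colon g\mapsto|g(z)|_\infty^\rho$, for $z\in X(\C)$ and $0<\rho\leq1$. This identifies $X^{\arch}$ with $X(\C)\times(0,1]$, modulo conjugation if $k\subseteq\R$, so $X^{\arch}$ is second countable. See \cite[\S\S1--2]{Ber} and \cite[\S2.1]{LS}.

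The subset $X\subseteq X^{\triv}$ is closed and inherits the constructible topology. The set $X^+$ of non-closed points of the scheme $X$ is closed in it. The isolated points of $X^+$ are the generic points of curves, and they are dense in $X^+$. We write $\eta_Z$ for the generic point of $Z$, and $\eta\in\A^{1,\triv}$ for that of $\A^1$ (the Gauss point).
\end{point}

\begin{point}
A point $w\in X^{\triv}$ has a \emph{centre} in an affine open $U$ if $w\in U^{\triv}$ and $|g(w)|\leq1$ for all $g\in\OO(U)$. The centre is then the prime ideal $\{g:|g(w)|<1\}$. The points having a centre form a compact set, so those without a centre form an open subset of $X^{\triv}$. For a closed point $z\in X$, let $T_z\subseteq X^{\triv}$ be the set of points centred at $z$.
\end{point}

\begin{lemma}\label{tubes}
\begin{enumerate}
\item The set $T_z$ is open in $X^{\triv}$. Each point of $\overline{T_z}\setminus T_z$ has a non-closed centre, and $\overline{T_z}\cap X$ is the set of generizations of $z$.
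\item A continuous image in $X^{\hyb}$ of a second countable space meets only countably many $T_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\ni z$ be affine. Choose generators $g_i$ of the ideal of $z$ such that $\OO(U)$ is finite over the subalgebra they generate. Then $T_z=\{\max_i|g_i|<1\}\subseteq U^{\triv}$. The points centred at generizations of $z$ form a compact set, defined by $|g|\leq1$ for all $g\in\OO(U)$ and $|g|=1$ if $g(z)\neq0$. It therefore contains $\overline{T_z}$. Conversely, each generization $\xi$ of $z$ is the kernel of some $w\in T_z$, and $w^s\to\xi$ as $s\to0$. For (ii), the preimages of the $T_z$ are disjoint open subsets of the preimage of $X^{\triv}$, which is second countable.
\end{proof}

\begin{point}
For $s>0$, set $m_s(x)=x^{\min\{s,1/\lambda(x)\}}$. This is a continuous family of self-maps of $X^{\hyb}$, with $m_1=\mathrm{id}$ and $m_s(x)\to\ker x$ as $s\to0$. The \emph{ray} of $w\in X^{\triv}$ is
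\[
R(w)=\{w^s:0<s<\infty\}.
\]
Its closure is obtained by adding $\ker w$ and, if it exists, the centre of $w$. These are the limits as $s\to0$ and $s\to\infty$. In particular, if $w\notin X$, then $R(w)$ is closed in $X^{\hyb}\setminus X$.
\end{point}

\subsection{Divisorial Points}

\begin{point}
A point $v\in X^{\triv}$ is \emph{divisorial} if $v=r^{\ord_E}$, where $0<r<1$ and $E$ is a prime divisor on a normal birational model of $X$. Shrinking the model, we obtain a \emph{chart} $(V,u)$ for $v$: the variety $V$ is smooth and affine, $u\in\OO(V)$ cuts out the smooth integral divisor $E$, and $V\setminus E$ is an open subscheme of $X$.
\end{point}

\begin{lemma}\label{div}
Suppose $\dim X\geq2$.
\begin{enumerate}
\item The divisorial points are dense in $X^{\triv}$.
\item A $G_\delta$ subset of $X^{\triv}$ containing a divisorial point $v$ also contains a divisorial point outside $R(v)$.
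\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is well known. Given $w$ and finitely many nonzero functions $g_i$ regular at $\ker w$, lift $w$ to a resolution of a compactification of $X$ on which the divisors of the $g_i$ have simple normal crossings. At the centre of the lift, the $g_i$ are monomials up to units. Hence monomial valuations with positive rational weights approximate all the $|g_i(w)|$. If all $g_i$ are units there, use $v^s$ for any divisorial $v$ and small $s$.

For (ii), take a chart. There are countably many $g_i=u^{n_i}h_i\in\OO(V)$, with $h_i|_E\neq0$, such that the given set contains every divisorial point agreeing with $v$ on all the $g_i$. Choose a closed point $p\in E$ at which no $h_i$ vanishes, and take $r^{\ord_p}$.
\end{proof}

\section{Homotopies of the identity over uncountable fields}

\subsection{The Gauss Point Cannot Move}

\begin{proposition}\label{key}
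Let $v=r^{\ord_E}$ be a divisorial point with chart $(V,u)$, and let $f\in\OO(V)$ be nonconstant on $E$. Let $N\subseteq V^{\hyb}$ be an open neighbourhood of $v$, and let $F\colon[0,1]\times N\to\A^{1,\hyb}_k$ be a homotopy such that $F_0$ is induced by $f$. Then $F_1(v)=\eta$.
\end{proposition}

\begin{proof}
Let $\bar k$ be the algebraic closure of $k$ in $\C$, and write $[a]\in\A^{1,\triv}_k$ for the closed point defined by $a\in\bar k$. Suppose $F_1(v)\neq\eta$.

\emph{Step 1: choice of a point of $E$.} There are a neighbourhood $O$ of $F_1(v)$ and a closed disc $D$ in the open upper half-plane such that either
\begin{enumerate}[label=(\alph*)]
\item $O\subseteq\A^{1,\arch}_k$, or
\item $O$ contains none of the points $[a]$ and $\ev(a,\rho)$, for $a\in D\cap\bar k$ and $0<\rho\leq1$.
\end{enumerate}
Indeed, if $F_1(v)$ is not Archimedean, then $|q(F_1(v))|\neq1$ for some nonzero polynomial $q$. Take $D$ free of zeros of $q$. Then $|q|_\infty^\rho\to1$ uniformly on $D$ as $\rho\to0$, which gives (b).

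The set $F_1^{-1}(O)$ contains a neighbourhood $N_1$ of $v$ defined by finitely many inequalities $\lambda<\epsilon$ and $\bigl||g_i|-r^{n_i}\bigr|<\epsilon$, where $g_i=u^{n_i}h_i\in\OO(V)$ and $h_i|_E\neq0$. The set $D\cap\bar k$ is uncountable, because the translates of $D$ by $\Q(i)$ cover $\C$. By Lemma~\ref{tubes}(ii), all but countably many $a\in D\cap\bar k$ satisfy
\begin{equation}\label{miss}
[a]\notin F\bigl([0,1]\times((N\cap V^{\arch})\cup\{v\})\bigr).
\end{equation}
Every dense Zariski open subset of $E$ has cofinite image under $f$. We can thus choose such an $a$, and $p\in E(\C)$ with $f(p)=a$, so that neither $d(f|_E)$ nor any $h_i$ vanishes at $p$.

\emph{Step 2: a sphere through $v$.} Take holomorphic coordinates $(u,z,y_3,\dots,y_d)$ centred at $p$, with $z=f-a$. Fix positive reals $e_3,\dots,e_d$ such that $1,e_3,\dots,e_d$ are linearly independent over $\Q$. For small $\delta>0$, let $\mathbf S$ be the $2$-sphere bounding the solid cone $\{(z,\rho)\in\C\times\R:|z|\leq\rho\leq\delta\}$. Define $j\colon\mathbf S\to V^{\hyb}$ by
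\[
j(0,0)=v,\qquad j(z,\rho)=\ev\bigl((r^{1/\rho},z,\rho^{e_3},\dots,\rho^{e_d}),\rho\bigr)\quad(\rho>0).
\]
We check continuity at the vertex. Write a nonzero $g\in\OO(V)$ as $u^nh$ with $h|_E\neq0$. The Taylor series of $h|_E$ at $p$ is nonzero. When $|z|=\rho$ and $y_i=\rho^{e_i}$, a single monomial dominates it as $\rho\to0$, while $h-h|_E=O(r^{1/\rho})$. So $|h|_\infty$ is comparable to a power of $\rho$, uniformly in $\arg z$, and $|g(j(z,\rho))|\to r^n=|g(v)|$. Moreover, $h_i(p)\neq0$ implies that $j(\mathbf S)\subseteq N_1$ for $\delta$ small.

\emph{Step 3: a degree computation.} Let $P$ be the minimal polynomial of $a$ over $k$. Define $\vartheta\colon\A^{1,\hyb}_k\to\C$ to be zero on $\A^{1,\triv}_k$ and
\[
\vartheta(\ev(b,\rho))=\rho\,\frac{b-a}{1+|b-a|},
\]
where we take $\operatorname{Im}b\geq0$ if $k\subseteq\R$. It is continuous, since $|\vartheta|\leq\lambda$. Set
\[
\Theta=(\vartheta,\ |P|-\lambda)\colon\A^{1,\hyb}_k\to\C\times\R.
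\]
The first coordinate vanishes exactly on $\A^{1,\triv}_k$ and at the points $\ev(a,\rho)$. The second is positive on $\A^{1,\triv}_k\setminus\{[a]\}$, zero at $[a]$, and negative at $\ev(a,\rho)$. By \eqref{miss}, the maps $\Theta F_tj$ form a homotopy in $(\C\times\R)\setminus\{0\}$.

The map $\Theta F_1j$ misses $\{0\}\times[0,\infty)$ in case (a), and $\{0\}\times(-\infty,0]$ in case (b). It therefore has degree zero. On the other hand, the first coordinate of $\Theta F_0j(z,\rho)$ is a positive multiple of $z$, and the second is $1$ at $(0,0)$ and $-\delta$ at $(0,\delta)$. The straight-line homotopy from $\Theta F_0j$ to $(z,\rho)\mapsto(z,\delta/2-\rho)$ thus avoids the origin, and the degree is $\pm1$. This is a contradiction.
\end{proof}

\subsection{Preservation of Rays}\label{rays}
In this subsection, $\dim X\geq2$ and $H$ is a homotopy of $X^{\hyb}$ with $H_0=\mathrm{id}$.

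\begin{lemma}\label{ray}
Let $w\in X^{\triv}$. If $H_t(w)\notin X$ for all $t\leq t_1$, then $H_t(w)\in R(w)$ for all $t\leq t_1$.
\end{lemma}

\begin{proof}
As $R(w)$ is closed in $X^{\hyb}\setminus X$, there is a largest $t_0\leq t_1$ such that the conclusion holds on $[0,t_0]$. Assuming $t_0<t_1$, we show that it holds for all $t$ slightly larger than $t_0$.

Suppose first that $w$ is divisorial, with chart $(V,u)$, and let $U=V\setminus E$. For such $t$, we have $H([0,t]\times\{w\})\subseteq U^{\hyb}\cap\{|u|<1\}$. So $H([0,t]\times N)\subseteq U^{\hyb}$ for some neighbourhood $N$ of $w$. Proposition~\ref{key}, applied to $f\circ H$, gives $f(H_t(w))=\eta$ for every $f\in\OO(V)$ that is nonconstant on $E$. Every $h\in\OO(V)$ with $h|_E\neq0$ is a quotient of two such functions, so $|h(H_t(w))|=1$. Thus $H_t(w)=|u(H_t(w))|^{\ord_E}\in R(w)$.

For general $w$, choose a function $g$ regular at $\ker w$ with $|g(w)|\neq0,1$. The function
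\[
c(t,v)=\log|g(H_t(v))|\,/\log|g(v)|
\]
is defined, positive and continuous near $(t_0,w)$. For all $v\in X^{\triv}$ near $w$, the path $H([0,t_1]\times\{v\})$ avoids $X$. Hence $H_t(v)=v^{c(t,v)}$ for $(t,v)$ near $(t_0,w)$ with $v$ divisorial. By density, the same holds for $v=w$.
\end{proof}

It remains to prevent $H_t(w)$ from reaching an end of its ray. Fix a model of $X$ over a finitely generated subfield of $k$. Every countable subfield $k_0\subseteq k$ below is assumed to contain that subfield, and $\pi\colon X^{\hyb}\to X_{k_0}^{\hyb}$ denotes restriction.

\begin{definition}
The field $k_0$ is \emph{adapted} to $H$ if, for $w,w'\in X^{\triv}$, the equality $\pi(w)=\pi(w')$ implies $\pi H_t(w)=\pi H_t(w')$ for all $t$. A point $w\in X^{\triv}$ is \emph{admissible over $k_0$} if $\pi(w)$ is a nontrivial absolute value on the function field $k_0(X)$, has residue field transcendental over $k_0$, and is not centred at a closed point of $X_{k_0}$.
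\end{definition}

\begin{lemma}\label{adapted}
Given countably many homotopies, each countable subfield of $k$ lies in a countable subfield adapted to all of them.
\end{lemma}

\begin{proof}
Start with $k_0$. Countably many continuous real functions $\chi$ separate the points of $X_{k_0}^{\hyb}$, which is separable and metrizable. Cover $X^{\triv}$ by countably many compact sets $Q=\{w\in U^{\triv}:\max_i|x_i(w)|\leq n\}$, where the affine open $U$ and its coordinates $x_i$ are defined over $k_0$. By the Stone--Weierstrass theorem, $\chi\pi H$ is a uniform limit on $[0,1]\times Q$ of polynomials in $t$ and in countably many functions $|g|$, $g\in\OO(U)$. Hence there is a countable field $k_1\supseteq k_0$ such that, for each of the given homotopies, the image of $w$ over $k_1$ determines that of $H_t(w)$ over $k_0$. Iterate and take the union.
\end{proof}

\begin{proposition}\label{admissible}
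If $k_0$ is adapted to $H$ and $w$ is admissible over $k_0$, then $H_t(w)\in R(w)$ for all $t$.
\end{proposition}

\begin{proof}
Let $w_0=\pi(w)$. Choose a nonempty affine open $U_0\subseteq X_{k_0}$, containing the centre of $w_0$ if there is one, and $f\in\OO(U_0)$ such that $w_0$ is trivial on $k_0(f)$ and $f$ is nonconstant. This is possible by admissibility; if there is a centre, take $f$ nonconstant on its closure. Let $a\in k$ be transcendental over $k_0$.

The fibre $P=\pi^{-1}(w_0)$ is compact, and the continuous function $\mu=|f-a|$ maps it onto $[0,1]$. Indeed, a point of $\A^{1,\triv}_k$ with $|T-a|=r\in[0,1]$ induces the trivial absolute value on $k_0(T)$. Its residue field and $(k_0(X),w_0)$ therefore embed in a common real-valued field over $k_0(T)=k_0(f)$. This gives a point of $P$ with $\mu=r$.

By Lemma~\ref{ray}, it suffices to rule out a first time $t_0$ with $H_{t_0}(w)\in X$. For $t<t_0$, write $H_t(w)=w^{c(t)}$. For each $w'\in P$, the point $\pi H_t(w')=w_0^{c(t)}$ is nontrivial, so Lemma~\ref{ray} gives $H_t(w')=w'^{\,c(t)}$. Along some sequence $t\to t_0$, the exponent $c(t)$ tends to $0$ or to $\infty$.

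In the first case, $H_{t_0}(w')=\ker w'$ for all $w'\in P$, so $|f-a|\circ H_{t_0}$ is the indicator function of $\{\mu>0\}$. In the second, $H_{t_0}(w')$ is the centre of $w'$, which lies over $U_0$, and $|f-a|\circ H_{t_0}$ is the indicator function of $\{\mu=1\}$. By continuity, one of $\{\mu>0\}$ and $\{\mu<1\}$ is compact. This contradicts $\mu(P)=[0,1]$.
\end{proof}

\begin{corollary}\label{thin}
\begin{enumerate}
\item If $v$ is divisorial and has no centre on $X$, then $H_t(v)\in R(v)$ for all $t$.
\item For every closed point $z$ outside a thin set, and all $t$, we have $H_t(z)=z$, and $H_t(v)\in R(v)$ for every divisorial $v\in T_z$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $v$ is admissible over any adapted $k_0$ over which a chart for $v$ is defined.

For (ii), let $\Gamma$ be a curve in $X$, and choose an adapted $k_0$ over which it is defined. All but countably many closed points $z\in\Gamma$ lie over the generic point of $\Gamma_{k_0}$. For such $z$, each divisorial $v\in T_z$ restricts to an absolute value on $k_0(X)$ centred at that point. So $v$ is admissible, and $H_t(v)\in R(v)$. Applying this to $v^s$ with $s\to\infty$ gives $H_t(z)\in\overline{R(v)}$. By Lemma~\ref{div}, $T_z$ contains two distinct divisorial rays, so $H_t(z)\in\{z,\eta_X\}$. By continuity in $t$, we get $H_t(z)=z$.
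\end{proof}

\subsection{Proof of Theorem~\ref{C}}
If $\dim X\geq2$, every neighbourhood of a point of $X^+$ contains a closed point outside the thin set of Corollary~\ref{thin}. The fixed locus of $H_t$ is closed, so it contains $X^+$.

Let $X$ be a curve, and let $U\subseteq X$ be a smooth dense affine open. Suppose that $H([0,t]\times\{\eta_X\})\subseteq U^{\hyb}$. A divisorial point of $U\times\A^1$ attached to $U\times\{0\}$ projects to $\eta_X$. Proposition~\ref{key}, applied to $f\circ H\circ\mathrm{pr}_1$, gives $f(H_t(\eta_X))=\eta$ for all nonconstant $f\in\OO(U)$. Hence $H_t(\eta_X)=\eta_X$. The set of $t$ such that $\eta_X$ is fixed throughout $[0,t]$ is thus open and closed in $[0,1]$. \qed

\section{Reconstruction from the Zariski topology outside a thin set}

\subsection{Statement and Conventions}
The aim of this section is the following result. All topologies in it are Zariski topologies.

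\begin{theorem}\label{recon}
Let $X$ and $Y$ be normal varieties over $k$ and $l$, of dimension at least two, with function fields $K$ and $L$. Let $\phi\colon X'\to Y'$ be a homeomorphism between complements of thin sets. Then there is an isomorphism $K\to L$ that maps $k$ onto $l$, and $\OO_{X,x}$ onto $\OO_{Y,\phi(x)}$ for every $x\in X'$.
\end{theorem}

\begin{point}
If $Z\subseteq X$ is irreducible and locally closed of positive dimension, the closed points of $Z\cap X'$ are dense in $Z$. We write $\phi Z$ for the closure of $\phi(Z\cap X')$. It has the same dimension as $Z$.

Call a nonconstant $f\in K$ \emph{primitive} if $k(f)$ is algebraically closed in $K$. We use two known results.
\begin{enumerate}[label=(\alph*)]
\item (Matsusaka--Zariski; see \cite[\S10.5]{FJ}.) If $f,h\in K$ are algebraically independent over $k$, then $h+cf$ is primitive for almost all $c\in k$.
\item (\cite[Theorem 1.4]{BPS}.) Given uncountably many pairwise disjoint, reduced, connected divisors on a normal variety over an algebraically closed field, there is a nonconstant morphism to a curve that maps each of them to a point.
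\end{enumerate}
By (a), any two nonconstant functions are each algebraically independent of some common primitive function. Also, every nonconstant $f$ is the difference of two algebraically independent primitive functions, namely $h+(c+1)f$ and $h+cf$.
\end{point}

\subsection{Pencils}

\begin{lemma}\label{pencil}
Let $f\in K$ be primitive. There are dense opens $U\subseteq X$ and $V\subseteq Y$ with $f\in\OO(U)$ and $\phi(U\cap X')\subseteq V$, a morphism $f'\colon V\to C_f$ to a smooth projective geometrically integral curve over $l$, and an injection $\alpha$ from the closed points of $f(U)\subseteq\A^1_k$ to those of $C_f$, such that
\[
f'(\phi(z))=\alpha(f(z))\quad\text{for all closed }z\in U\cap X'.
\]
\end{lemma}

\begin{proof}
Choose $U$ on which $f$ is regular and has integral nonempty fibres $U_b$. Choose a smooth dense affine open $V$ with $V\cap Y'\subseteq\phi(U\cap X')$. For almost all closed points $b$, the set $Z_b=V\cap\phi U_b$ is a prime divisor. Two of these meet only inside the thin set $Y\setminus Y'$.

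We claim that uncountably many $Z_b$ are pairwise disjoint after a finite set is removed from $V$. If $\dim V\geq3$, they are all disjoint, as a nonempty intersection has positive dimension. If $\dim V=2$, restrict to an uncountable subfamily of fixed degree in some embedding. By B\'ezout's theorem, there is a maximal finite set $P$ contained in uncountably many members. Keep only those members. Each point outside $P$ then lies on countably many members, and each member has countably many points outside $Y'$. So each member meets only countably many others outside $P$, and the claim follows.

Apply (b) to the geometric connected components of these divisors. We obtain a nonconstant rational function over $\bar l$ that is constant on each. Its Galois conjugates have the same property. One of their elementary symmetric functions is then a nonconstant $h\in L$ that is algebraic over $l$ on uncountably many $Z_b$. Let $l(C_f)$ be the algebraic closure of $l(h)$ in $L$. Shrink $V$ so that $f'\colon V\to C_f$ is a morphism with integral nonempty fibres. Uncountably many of these fibres are among the $Z_b$.

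If $f'$ were nonconstant on a curve in some $Z_b$, that curve would meet uncountably many other $Z_{b'}$ at distinct points, all outside $Y'$. This is impossible. So every nonempty $Z_b$ is a fibre $f'^{-1}(\alpha(b))$, and it remains only to shrink $U$.
\end{proof}

\begin{lemma}\label{curves}
Let $p_i\colon\Gamma\to C_i$, $i=1,2$, be nonconstant morphisms from an integral $l$-curve to smooth projective $l$-curves. Suppose that, outside a countable set, they induce the same partition of the closed points of $\Gamma$. Then $p_2=\iota p_1$ for an isomorphism $\iota\colon C_1\to C_2$. An isomorphism $C_1\to C_2$ is determined by its values on any cocountable set of closed points.
\end{lemma}

\begin{proof}
We may take $\Gamma$ smooth and projective. Let $h\in l(C_2)$ be nonconstant. For all but countably many $t\in l$, the zeros of $hp_2-t$ form a union of unramified fibres of $p_1$. So $hp_2$ agrees with its normalized trace to $l(C_1)$ at infinitely many points, and lies in $l(C_1)$. By symmetry, $l(C_1)=l(C_2)$ inside $l(\Gamma)$. If $\iota$ and $\iota'$ agree on a cocountable set, then $h\iota=h\iota'$ at infinitely many points where $h\iota$ takes a value in $l$. Hence $\iota=\iota'$.
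\end{proof}

The next proof ends with the classical argument that recovers a field from its affine group.

\begin{lemma}\label{sigma}
There is a field embedding $\sigma\colon k\to l$ with the following property. For every primitive $f$, there is an isomorphism $C_f\simeq\PP^1_l$ under which $\alpha(x)=\sigma(x)$ for almost all $x\in k$.
\end{lemma}

\begin{proof}
Choose a primitive $g$ algebraically independent of $f$, with data $g'$, $C_g$, $\beta$ as in Lemma~\ref{pencil}. Take common $U$ and $V$, with $(f,g)\colon U\to\A^2$ smooth. Let $\Aff(k)$ be the group of maps $t\mapsto at+b$.

For almost all $A\in\Aff(k)$, the hypersurface $\{g=A(f)\}\subseteq U$ is nonempty. Each of its closed points lies on a curve $\Gamma$ in it on which $f$ is nonconstant. Since $\alpha$ and $\beta$ are injective, Lemma~\ref{curves} applies to $f'$ and $g'$ on $V\cap\phi\Gamma$. It gives an isomorphism $\iota_A\colon C_f\to C_g$ with $g'=\iota_Af'$ there. Thus
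\begin{equation}\label{iota}
\iota_A(\alpha(x))=\beta(Ax)
\end{equation}
for all but countably many closed points $x\in\A^1_k$. The image of $\alpha$ is cocountable, so this characterizes $\iota_A$ independently of $\Gamma$. Consequently, \eqref{iota} holds for \emph{every} $x\in k$ such that $(x,Ax)$ is the image under $(f,g)$ of a closed point of $U\cap X'$.

For any $A\in\Aff(k)$, set $\theta(A)=\iota_B^{-1}\iota_{BA}$, where $B$ is such that both terms are defined. Then
\begin{equation}\label{theta}
\theta(A)(\alpha(x))=\alpha(Ax)
\end{equation}
for all but countably many closed points $x$. Hence $\theta$ is independent of $B$ and $g$, and is an injective homomorphism $\Aff(k)\to\Aut_l(C_f)$. In fact, \eqref{theta} holds whenever $x,Ax\in k\cap f(U)$. To see this, take curves in the fibres $U_x$ and $U_{Ax}$ on which $g$ is nonconstant. By thinness, there is $y\in k$ such that both $(x,y)$ and $(Ax,y)$ are images of closed points of $U\cap X'$. Choose $B$ with $BAx=y$, and apply \eqref{iota} to $BA$ and to $B$.

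The group $\Aff(k)$ is not virtually abelian, so $C_f$ has genus zero. The element $\theta(t+1)$ has infinite order and is conjugate to its square. It is therefore unipotent, and its unique geometric fixed point is rational. Identify $C_f$ with $\PP^1_l$ so that $\theta(t+1)=t+1$. Translations commute, so $\theta(t+b)=t+\sigma_f(b)$ for an additive injection $\sigma_f\colon k\to l$. The element $\theta(at)$ conjugates $t+\sigma_f(b)$ to $t+\sigma_f(ab)$. Hence $\theta(at)=\sigma_f(a)t+c_a$, and $\sigma_f$ is multiplicative. Translate the coordinate so that $c_2=0$. Then all $c_a$ vanish, because dilations commute.

For $x\in k\cap f(U)$, equation \eqref{theta} with $A=2t-x$ shows that the closed point $\alpha(x)$ is invariant under $t\mapsto2t-\sigma_f(x)$. So it is $\sigma_f(x)$ or $\infty$, and the latter occurs for at most one $x$.

Finally, normalize $C_g$ in the same way, and apply \eqref{iota} to a translation $A=t+b$. It gives $\iota_A(\sigma_f(x))=\sigma_g(x)+\sigma_g(b)$ for all but countably many $x\in k$. So $\iota_A$ commutes with $t+1$ and is a translation. The additive map $\sigma_f-\sigma_g$ is then constant outside a countable set, hence zero. Any two primitive functions can be compared with a common $g$, so $\sigma_f$ does not depend on $f$.
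\end{proof}

\subsection{Proof of Theorem~\ref{recon}}
Say that $f^\sharp\in L$ is the \emph{transform} of $f\in K$ if, for some dense open $U\subseteq X$,
\[
f^\sharp(\phi(z))=\sigma(f(z))\quad\text{for all closed $z\in U\cap X'$ with $f(z)\in k$.}
\]
If $f$ and $g$ are algebraically independent, the closed points of $X'$ where both take values in $k$ are dense. Indeed, every dense open set contains a curve on which $f$ equals an element of $k$ and $g$ is nonconstant. In particular, transforms are unique.

\emph{Step 1: transforms exist.} For constants this is clear, and for primitive functions it is Lemma~\ref{sigma}. In general, write $f=f_1-f_2$ with $f_1,f_2$ primitive and algebraically independent. Take $U$ that serves for both, such that $(f_1,f_2)$ is smooth on $U$ and both transforms are regular on $\phi(U\cap X')$. A closed point $z\in U\cap X'$ with $f(z)=a\in k$ lies on a curve $\Gamma\subseteq\{f=a\}$ on which $f_2$ is nonconstant. Both $f_i$ take values in $k$ at infinitely many points of $\Gamma\cap X'$. So $f_1^\sharp-f_2^\sharp$ equals $\sigma(a)$ on $\phi\Gamma$, and hence at $\phi(z)$. It is thus the transform of $f$.

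\emph{Step 2: $f\mapsto f^\sharp$ is a field isomorphism.} By density, $(f+g)^\sharp=f^\sharp+g^\sharp$ and $(fg)^\sharp=f^\sharp g^\sharp$ if $f$ and $g$ are algebraically independent or one of them is constant. Otherwise, choose $e\in K$ transcendental over $k(f,g)$. Then
\[
(f+g)^\sharp+e^\sharp=(f+g+e)^\sharp=f^\sharp+(g+e)^\sharp=f^\sharp+g^\sharp+e^\sharp,
\]
and likewise for products, since $e^\sharp\neq0$. Let $\flat\colon L\to K$ be the homomorphism attached to $\phi^{-1}$. For nonconstant $f$, there is a dense open set in which $f^{\sharp\flat}$ equals $n$ on $\{f=n\}$ for every integer $n$. These divisors are dense, so $f^{\sharp\flat}=f$. By symmetry, $\sharp$ and $\flat$ are inverse isomorphisms. We use them to identify $K=L$ and $k=l$.

\emph{Step 3: local rings.} Let $z\in X'$ be closed and $y=\phi(z)$. We first show that
\begin{equation}\label{dichotomy}
f\in\OO_y\quad\Longrightarrow\quad f\in\OO_z\ \text{ or }\ 1/f\in\m_z.
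\end{equation}
We may assume $f$ nonconstant. For almost all $a\in k$, if $f-a$ vanishes on a prime divisor $D\subseteq X$, then it vanishes on $\phi D$. Choose such an $a$ with $f-a$ a unit at $y$. Then no zero of $f-a$ passes through $z$, so $(f-a)^{-1}\in\OO_z$ by normality. This proves \eqref{dichotomy}, which also holds with $y$ and $z$ exchanged.

Suppose that $f\in\OO_y$ and $1/f\in\m_z$. As $\dim\OO_z\geq2$, some nonzero $h\in\m_z$ vanishes on none of the polar divisors of $f$ through $z$. If $h\notin\OO_y$, then $1/h\in\m_y$, and we replace $h$ by $h/(1+h)\in\OO_y$. Now $fh\in\OO_y$ has both a zero and a pole through $z$, contradicting \eqref{dichotomy}. Hence $\OO_y\subseteq\OO_z$, and equality holds by symmetry.

The birational map $X\dashrightarrow Y$ is therefore a local isomorphism at each closed point of $X'$, and agrees with $\phi$ there. These points are dense in the closure of every point of $X^+$, so the same is true on all of $X'$. \qed

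\section{Homotopy equivalences in dimension at least two}

\subsection{The Induced Zariski Homeomorphism}

\begin{point}\label{stable}
Let $\Phi$ be as in Theorem~\ref{A}, with homotopy inverse $\Psi$. Call $w\in X^{\triv}$ \emph{stable} if $\Psi m_s\Phi(w)\in R(w)$ for all $s>0$. For each $n$, fix a homotopy $H^n$ that starts at the identity and passes through all the maps $\Psi m_s\Phi$, $1/n\leq s\leq n$. Applying \S3 to the $H^n$, we find a thin set $\Sigma_X$ such that the following points are stable:
\begin{enumerate}[label=(\alph*)]
\item the points of $X\setminus\Sigma_X$;
\item the divisorial points that have no centre, or are centred at a closed point outside $\Sigma_X$;
\item the points that are admissible over a field adapted to all the $H^n$.
\end{enumerate}
Letting $s$ tend to $0$ or $\infty$, we see that for stable $w$,
\begin{equation}\label{ends}
\text{$\Psi$ maps the kernel of $\Phi(w)$, and its centre if it has one, into $\overline{R(w)}$.}
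\end{equation}
\end{point}

\begin{lemma}\label{plus}
We have $\dim Y\geq2$, and $\Phi$ and $\Psi$ restrict to inverse homeomorphisms between $X^+$ and $Y^+$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a curve in $X$, and let $\zeta=\ker\Phi(\eta_\Gamma)$. By \eqref{ends}, $\Psi(\zeta)=\eta_\Gamma$. Suppose $\zeta$ is closed. The points with kernel $\zeta$ then form a $G_\delta$ subset of $Y^{\hyb}$. Each neighbourhood of $\eta_\Gamma$ contains almost all closed points of $\Gamma$, so $\ker\Phi(z)=\zeta$ for some stable closed point $z\in\Gamma$. This gives $z=\Psi(\zeta)=\eta_\Gamma$, which is absurd.

Thus $\zeta\in Y^+$, and $\Phi(\eta_\Gamma)=\Phi\Psi(\zeta)=\zeta$ by Theorem~\ref{C}. By density, $\Phi(X^+)\subseteq Y^+$. As $\Psi\Phi$ is the identity on the infinite set $X^+$, the set $Y^+$ is infinite, and $\dim Y\geq2$. We conclude by symmetry.
\end{proof}

\begin{lemma}\label{transport}
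\begin{enumerate}
\item If all divisorial points of an open set $\Omega\subseteq X^{\triv}$ are stable, then $\Phi(\Omega)\subseteq Y^{\triv}$.
\item If $w$ is stable and $\Phi(w)\in Y^{\triv}$ has a non-closed centre, then $w$ has a non-closed centre.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Phi(v)$ is Archimedean for some divisorial $v\in\Omega$. Then $\Omega\cap\Phi^{-1}(\Phi(v))$ is a $G_\delta$ set. By Lemma~\ref{div}(ii), it contains a divisorial $v'\notin R(v)$. But $\Psi\Phi(v)=\Psi\Phi(v')$ lies on both rays, a contradiction. Now (i) follows by density.

Suppose (ii) fails. Then $\ker w$ is the only possible point of $X^+$ in $\overline{R(w)}$. The kernel and the centre of $\Phi(w)$ lie in $Y^+$, so $\Psi$ maps both to $\ker w$. They coincide by Lemma~\ref{plus}, and so both equal $\Phi(w)$. Hence $\ker w=\Psi\Phi(w)\in R(w)$. This means that $w\in X^+$, and $w$ is its own non-closed centre.
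\end{proof}

\begin{proposition}\label{zariski}
The map $\Phi$ restricts to a Zariski homeomorphism $X'\to Y'$ between complements of thin sets.
\end{proposition}

\begin{proof}
Let $z\notin\Sigma_X$ be a closed point. Lemma~\ref{transport}(i) gives $\Phi(T_z)\subseteq Y^{\triv}$. Since $\Psi(\ker\Phi(z))=z$, the kernel of $\Phi(z)$ is a closed point $y$. Hence $\Phi(z)=y$ and $\Psi(y)=z$.

For divisorial $v\in T_z$, the connected set $\Phi(R(v))$ has $y$ in its closure, so it meets $T_y$. It avoids $\overline{T_y}\setminus T_y$, by Lemmas~\ref{tubes}(i) and~\ref{transport}(ii). It therefore lies in $T_y$. By density, $\Phi(\overline{T_z})\subseteq\overline{T_y}$. Thus $\Phi$ maps generizations of $z$ to generizations of $y$.

The same holds for $\Psi$, with a thin set $\Sigma_Y$. Let $X'$ consist of the points $x\in X\setminus\Sigma_X$ with $\Phi(x)\notin\Sigma_Y$, and define $Y'$ symmetrically. Then $\Phi$ and $\Psi$ are inverse bijections between $X'$ and $Y'$. If $\Gamma$ is a curve in $X$, then $\Phi(\eta_\Gamma)$ is isolated in $Y^+$, so it is the generic point of a curve. The map $\Phi$ sends $\Gamma\setminus\Sigma_X$ injectively into that curve. Hence $X\setminus X'$ is thin, and similarly so is $Y\setminus Y'$.

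Finally, let $Z\subseteq X$ be irreducible and closed of positive dimension. The closed points of $Z\cap X'$ are dense in $Z\cap X'$ for the constructible topology. So $\Phi$ maps $Z\cap X'$ into the Zariski closure of $\Phi(\eta_Z)$. Together with the same statement for $\Psi$, this shows that the two maps exchange Zariski closed sets.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Apply Theorem~\ref{recon} to Proposition~\ref{zariski}, and identify $K=L$ and $k=l$ as abstract fields. Then $X$ and $Y$ have a common open subscheme $G$ containing $X'=Y'$, and $\Phi$ is the identity on $X'$. The complements of $G$ in $X$ and $Y$ are closed and thin, hence finite. The following lemma recovers the missing points.

\begin{lemma}\label{centres}
A divisorial point has a centre on $X$ if and only if it has one on $Y$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $v=r^{\ord_E}$ has a centre on $Y$ but none on $X$. Choose a chart $(V,u)$ such that $V\setminus E\subseteq G$ and $V\dashrightarrow Y$ is a morphism. Let $W$ be a projective compactification of $V$. Choose $k_0$ adapted to all the $H^n$ over which the chart is defined, and a closed point $p\in E$ over the generic point of $E_{k_0}$.

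Let $C$ be a curve in $W$ through $p$ on which $u$ is a uniformizer at $p$. Let $w_C\in(V\setminus E)^{\triv}$ be the absolute value $r^{\ord_p}$ on $k(C)$. We claim that $\Phi(w_C)$ lies in $Y^{\triv}$, has kernel $\eta_C$, and has no centre on $Y$.

We have $\pi(w_C)=\pi(v)$, so $w_C$ is stable and has no centre on $X$. By Lemma~\ref{transport}, $\Phi$ maps all points without a centre into $Y^{\triv}$, and $\Phi(w_C)$ does not have a non-closed centre. Suppose that $\Phi(w_C)\in T_y$ for a closed point $y$. Then $\Phi(v')\in T_y$ for a nearby divisorial $v'$ without a centre. By \eqref{ends}, $\Psi(y)$ lies in both $\overline{R(w_C)}$ and $\overline{R(v')}$. This is impossible, as the points of these sets have kernels $\eta_C$ and $\eta_X$ respectively. So $\Phi(w_C)$ has no centre. Its kernel is then non-closed, and equals $\eta_C$ by \eqref{ends} and Lemma~\ref{plus}. This proves the claim.

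Take regular parameters $u,t_2,\dots,t_d$ at $p$, and let $C$ be given near $p$ by $t_2=\dots=t_d=0$. By the claim, $\Phi(w_C)$ is centred on $W$ at a closed point $p'\in C$. We have $p'\neq p$, because $V$ maps to $Y$. Choose an affine open of $W$ containing $p$ and $p'$. Multiplying $t_2$ by a unit at $p$, we may assume that it is regular there, so that $t_2(p')=0$. Choose $h$ regular there with $h(p)=0\neq h(p')$. For $n\geq2$, let $C_n$ be the curve given near $p$ by
\[
t_2-h^n=t_3=\dots=t_d=0.
\]
Then $p'\notin C_n$. The ideals of $C_n$ and $C$ agree modulo $\m_p^n$, so $w_{C_n}\to w_C$. Hence $\Phi(w_{C_n})\to\Phi(w_C)$ in $(V\setminus E)^{\triv}$. As $T_{p'}$ is open in $W^{\triv}$, the point $\Phi(w_{C_n})$ is centred at $p'$ for large $n$. But its kernel is $\eta_{C_n}$, so $p'\in C_n$, a contradiction.
\end{proof}

Let $\overline G\subseteq X\times Y$ be the closure of the diagonal copy of $G$. By separatedness, $\overline G\setminus G$ lies in $(X\setminus G)\times(Y\setminus G)$, which is finite. Both projections from $\overline G$ are thus birational and quasi-finite. They are open immersions by Zariski's main theorem. Every closed point is the centre of a divisorial point, so they are surjective by Lemma~\ref{centres}. This gives an isomorphism $X\to Y$ that agrees with $\Phi$ on $X'\supseteq X^+$.

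For uniqueness, let $\gamma$ be an automorphism of the scheme $X$ fixing $X^+$ pointwise. For nonconstant $f$ and every integer $n$, the functions $\gamma^*f-n$ and $f-n$ vanish on the same prime divisors. Hence $\gamma^*f=f$, and $\gamma$ is the identity. \qed

\section{Classification over the real and complex numbers}

\subsection{Cutting and Pasting Hybrid Curves}

\begin{point}
Let $M$ be a compact connected smooth or piecewise linear surface, possibly with boundary. Give it a distance $d\leq1$ in its natural bi-Lipschitz class. Write $CM$ for the cone on $M$, that is, the one-point compactification of $M\times(0,1]$. For $a\in M$, set $d_a(z,\rho)=d(z,a)^\rho$. For $S\subseteq M$, let $Q(M,S)$ be the closure of $M\times(0,1]$ in $CM\times[0,1]^S$, embedded by means of the functions $d_a$, $a\in S$.

The points over the apex are the vectors with at most one coordinate different from $1$. We take $(1,1,\dots)$ as base point. All homotopy equivalences and contractions in this subsection are pointed. Since $c^\rho\to1$ for every $c>0$, the space $Q(M,S)$ depends only on the bi-Lipschitz type of the pair $(M,S)$.
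\end{point}

\begin{point}
A \emph{wall function} is a Lipschitz map $\varphi\colon M\to[0,1]$ that restricts over $(0,1)$ to a trivial bundle with nonempty fibre $\Lambda$. Put $F=\varphi^{-1}(0)$. Let $Q_-$, $Q_0$ and $Q_+$ be the closures in $Q(M,S)$ of the subsets
\[
\{\varphi\leq\rho/3\},\qquad\{\rho/3\leq\varphi\leq2\rho/3\},\qquad\{\varphi\geq2\rho/3\}
\]
of $M\times(0,1]$.
\end{point}

\begin{lemma}\label{cut}
We have $Q(M,S)\simeq Q_-\vee Q_+$, with $Q_-\simeq Q(M,S\cap F)$ and $Q_+\simeq Q(M,S\setminus F)$.
\end{lemma}

\begin{proof}
If $a\in F$, then $d(z,a)\geq c\rho$ on $\{\varphi\geq\rho/3\}$ for some $c>0$. So $d_a\to1$ uniformly there as $\rho\to0$. If $a\notin F$, the same limit holds on $\{\varphi\leq2\rho/3\}$. Thus $Q_0$ is the cone on $\Lambda\times[0,1]$, which is the reduced cylinder on $C\Lambda$. The space $Q(M,S)$ is therefore the reduced double mapping cylinder of $Q_-\leftarrow C\Lambda\to Q_+$. As $C\Lambda$ is contractible, we get $Q(M,S)\simeq Q_-\vee Q_+$.

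The same limits show that $Q_-$ depends only on $S\cap F$, and $Q_+$ only on $S\setminus F$. Each is a cone when the corresponding set is empty, by the triviality of $\varphi$ over $(0,1)$. Applying the first assertion to $S\cap F$ and to $S\setminus F$ gives the other two.
\end{proof}

\begin{lemma}\label{cells}
Let $M$ be a closed triangulated surface, and let $S$ be a union of open simplices that includes a triangle. The homotopy type of $Q(M,S)$ is independent of $M$ and $S$.
\end{lemma}

\begin{proof}
Every nonempty proper subcomplex is the zero set of a wall function. Indeed, on the barycentric subdivision, send its vertices to $0$ and all other vertices to $1$, and extend linearly. By repeated use of Lemma~\ref{cut}, $Q(M,S)$ is equivalent to the wedge of the spaces $Q(M,\tau)$, for the open simplices $\tau\subseteq S$.

Let $N$ be a regular neighbourhood of $\bar\tau$. It is a disc, and the piecewise linear type of $(N,\tau)$ depends only on $i=\dim\tau$. The space $Q(M,\tau)$ is the union of $W_i=Q(N,\tau)$ and the cone on $M\setminus\operatorname{int}N$, glued along the cone on $\partial N$. It therefore deformation retracts onto $W_i$.

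The space $W_0$ is parametrized by $(r,\rho)=(|z|^\rho,\rho)\in[0,1]^2$ and by $\arg z$, the angle being collapsed where $r\rho=0$. So it is a $3$-ball, like the hybrid disc of \cite[\S3.1]{LS}, and is contractible. Subdividing an edge and its adjacent triangles gives
\[
W_1\simeq W_1\vee W_0\vee W_1\simeq W_1\vee W_1,\qquad W_2\simeq W_2\vee W_1\vee W_2.
\]
These relations imply $W_2\vee W_1\simeq W_2$, and then $W_2\vee W_2\simeq W_2$. Hence $Q(M,S)\simeq W_2$.
\end{proof}

\begin{proposition}\label{allcurves}
For every smooth curve $X$ over $\R$ or $\C$, we have $X^{\hyb}\simeq W_2$.
\end{proposition}

\begin{proof}
Write $X=\overline X\setminus P$, with $\overline X$ smooth and projective. Let $M$ be $\overline X(\C)$, taken modulo conjugation in the real case. Its points are the closed points of $\overline X$. For $a\in M$, choose a nonconstant function $f_a$ whose only pole is $a$, of order $n$. Then $d(\cdot,a)$ is comparable to $\min\{1,|f_a|_\infty^{-1/n}\}$. So $d_a$ extends continuously to $\overline X^{\hyb}$, by $\min\{1,|f_a|^{-1/n}\}$ on $\overline X^{\triv}$. This gives a continuous bijection of compact Hausdorff spaces $\overline X^{\hyb}\to Q(M,M)$, hence a homeomorphism. Under it, $P^{\hyb}$ is the union of the zero sets of the $d_a$, $a\in P$.

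Let $F=\partial M\cup P$. If $F$ is empty, apply Lemma~\ref{cells} to a smooth triangulation. Otherwise, choose a collar of $\partial M$ and discs around the points of $P\setminus\partial M$, all disjoint. Let $\varphi$ be the collar coordinate or the radius on these sets, extended by $1$. The set $P^{\hyb}$ lies in $Q_-\setminus Q_0$, so the proof of Lemma~\ref{cut} gives
\[
X^{\hyb}\simeq(Q_-\setminus P^{\hyb})\vee Q_+.
\]

At time $t\in[0,1]$, move each Archimedean point of $Q_-\setminus P^{\hyb}$ along its collar line or radius so that $\varphi$ becomes $\max\{\varphi,t^{1/\rho}\rho/3\}$. For $a\in F$, the new distance to $a$ is uniformly comparable to $\max\{d(z,a),t^{1/\rho}\rho\}$. So this homotopy extends continuously over the apex, by $d_a\mapsto\max\{d_a,t\}$. It retracts $Q_-\setminus P^{\hyb}$ onto the cone $Q_-\cap Q_0$. Hence $X^{\hyb}\simeq Q_+$.

Let $M'$ be the double of $M$, or $M$ itself if $\partial M=\emptyset$, and extend $\varphi$ by zero. This does not change $Q_+$. Lemmas~\ref{cut} and~\ref{cells} now give $Q_+\simeq Q(M',M\setminus F)\simeq W_2$.
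\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Condition (i) is sufficient by Proposition~\ref{allcurves}. An isomorphism of $\R$-schemes identifies the ground fields isometrically, so in case (ii) the hybrid spaces are homeomorphic.

Conversely, let $\Phi\colon X^{\hyb}\to Y^{\hyb}$ be a homotopy equivalence. If (i) fails, we may assume $\dim X\geq2$. Theorem~\ref{A} and its proof give an isomorphism $\psi\colon X\to Y$, semilinear for some $\sigma\colon k\simeq l$, which agrees with $\Phi$ outside a thin set. If either field is $\R$, then both are, and $\sigma$ is the identity. It remains to prove that $\sigma$ is continuous when $k=l=\C$.

Choose an affine open $U\subseteq X$, a curve $\Gamma$ in $U$, and $f\in\OO(U)$ nonconstant on $\Gamma$. Let $a\mapsto z_a$ be a holomorphic section of $f|_\Gamma$ over an open disc $D$, and let $f^\sharp\in\OO(\psi(U))$ correspond to $f$. The formula
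\[
F(a,\rho)=f^\sharp\bigl(\Phi(\ev(z_a,\rho))\bigr)\in\A^{1,\hyb}_\C
\]
defines a continuous map on an open subset of $D\times(0,1]$. For all but countably many $a$, we have $\Phi(z_a)=\psi(z_a)$. Then $F(a,\rho)$ is defined for small $\rho$ and tends to $[\sigma(a)]$ as $\rho\to0$. By Lemma~\ref{tubes}(ii), after discarding countably many more $a$, the image of $F$ misses $T_{[\sigma(a)]}$.

For the remaining $a$ and large $n$, the point $F(a,1/n)$ is thus Archimedean, say $\ev(b_n(a),\rho_n(a))$. We have $|b_n(a)-\sigma(a)|_\infty^{\rho_n(a)}\to0$, and so $b_n(a)\to\sigma(a)$. Each $b_n$ is continuous on the open subset of $D$ where it is defined. Hence $\sigma$ is Borel measurable on $D$. Being additive, it is continuous, and so it is the identity or complex conjugation. \qed

\end{document}
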